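\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\specone}{\textnormal{\textsc{Spectral-One}}}
\newcommand{\spectwo}{\textnormal{\textsc{Spectral-Two}}}

\title[Two Matrices Suffice for Spectral Community Recovery]{A Short Proof that Two Matrices Suffice for Spectral Community Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

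\begin{document}

\begin{abstract}
In the censored stochastic block model, each pair of vertices is reported as an edge, as a non-edge, or not at all. Dhara, Gaudio, Mossel and Sandon proved that linear combinations of eigenvectors from \emph{two} encodings of such a graph recover the communities exactly, down to the information theoretic threshold.

We give a short proof of their theorem, for two or more communities. The only result about random matrices that we import is the standard bound on the spectral norm of a centered adjacency matrix. General entrywise perturbation theory is replaced by a count of the neighbors that a vertex has in one small set. The same norm bound shows that the algorithm orients its eigenvectors correctly, with no union bound over labelings. We also obtain a short proof that one matrix is typically not enough, for every encoding whose expectation has full block rank.
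\end{abstract}

\maketitle

\section{Introduction}
A spectral algorithm turns a graph into a matrix and reads the answer off a few eigenvectors. Such algorithms have been applied to planted partitions since the work of Boppana~\cite{Bop} and McSherry~\cite{McS}. It is usually easy to show that they label most vertices correctly, because this needs only an $\ell_2$ estimate for the eigenvectors. \emph{Exact} recovery needs an estimate for every coordinate. Abbe, Fan, Wang and Zhong~\cite{AFWZ} developed a general theory of such estimates. They used it to show that, in the symmetric stochastic block model, a single eigenvector attains the exact recovery threshold without a clean-up stage.

In the \emph{Censored Stochastic Block Model} (CSBM) a pair of vertices has three possible statuses, so there is a choice of how to encode the graph. Dhara, Gaudio, Mossel and Sandon showed that one well-chosen encoding is optimal in some special cases~\cite{DGMSa,DGMSb}. They then found that one encoding is in general too few, whereas two are enough~\cite{DGMS}. Their proof that two are enough has three substantial parts: the perturbation theorem of~\cite{AFWZ}, a geometric study of the degree profiles that occur in the graph, and an analysis of the maximum a posteriori (MAP) estimator.

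The shortest argument of this kind that we know is due to Gaudio and Liu~\cite{GL}, who treat $0/1$ encodings of graphs with any number of edge labels. They replace the geometry by a Chernoff bound. They quote the other two parts, taking the eigenvector estimate from~\cite{AFWZ,DGMS} and deducing the success of the MAP estimator from the recovery theorem of Yun and Proutiere~\cite{YP}. Most of the work therefore lies in the quoted results, and one may ask:
\begin{quote}
\emph{Does the optimality of two matrices follow directly from the spectral norm bound and elementary tail estimates?}
\end{quote}
We show that it does. This paper contributes the following.
\begin{enumerate}
\item A one-page proof of the entrywise eigenvector estimate (Theorem~\ref{thm:entrywise}). It needs no concentration inequality for weighted row sums, no gaps between the large eigenvalues, and no alignment or $\ell_\infty$ control of auxiliary eigenvectors.
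\item A proof that the true partition maximizes both the likelihood and the posterior (Proposition~\ref{prop:map}). It is a deterministic consequence of estimates that the spectral analysis uses anyway.
\end{enumerate}
Together with the Chernoff bound, these give the two-matrix theorem of~\cite{DGMS} in full.

\subsection{Model and Objective}
Fix $k\ge2$, a probability vector $\rho\in(0,1)^k$, a symmetric matrix $P\in(0,1)^{k\times k}$ and $t>0$. Put $\alpha=t\log n/n$. Write $P^+=P$ and $P^-=J-P$, where $J$ is the all-ones matrix.

\begin{definition}[CSBM]
The vertices $v\in[n]$ receive independent labels $\sigma_0(v)\in[k]$ with law $\rho$. Given the labels, the pairs of distinct vertices receive independent statuses. A pair with labels $i,j$ is \emph{present} with probability $\alpha P^+_{ij}$, \emph{absent} with probability $\alpha P^-_{ij}$, and \emph{censored} with probability $1-\alpha$. The observed graph $G$ consists of the statuses.
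\end{definition}

\begin{definition}[Exact recovery]
A labeling $\sigma\colon[n]\to[k]$ \emph{achieves exact recovery} if $\sigma=\pi\circ\sigma_0$ for some permutation $\pi$ of $[k]$.
\end{definition}

When $k=2$ we write $p_1=P_{11}$, $p_2=P_{22}$ and $q=P_{12}$.

\subsection{Information Theoretic Boundary}
We write vectors in $\R^{2k}$ as $w=(w_+,w_-)$ with $w_\pm\in\R^k$. Products, powers and logarithms of vectors are taken coordinatewise. Let $\theta_i\in\R^{2k}$ be the probability vector with coordinates $\rho_rP^\pm_{ri}$, $r\in[k]$. The Chernoff--Hellinger divergences of Abbe and Sandon~\cite{AS}, and the resulting threshold, are
\begin{equation}\label{eq:tc}
\Delta_{ij}=1-\min_{\xi\in[0,1]}\big\|\theta_i^{1-\xi}\theta_j^{\xi}\big\|_1,
\qquad t_c=\Big(\min_{i\ne j}\Delta_{ij}\Big)^{-1}.
\end{equation}
The threshold is finite exactly when the rows of $P$ are distinct. For $t<t_c$ every estimator fails with high probability~\cite{YP,DGMS}. This is why success for all $t>t_c$ is called optimal. The impossibility result is not used in our proofs.

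\subsection{Spectral Algorithms}
We recall the algorithms of~\cite{DGMS}. Let $A^+$ and $A^-$ be the $0/1$ adjacency matrices of the present and the absent pairs. For $y>0$, the \emph{signed adjacency matrix} is
\[
A(y)=A^+-yA^-.
\]
Its \emph{top $k$ eigenvectors} are orthonormal eigenvectors for the $k$ eigenvalues of largest absolute value, listed in decreasing order of eigenvalue. (Informative eigenvalues may be negative.) For vectors $u_1,\dots,u_m\in\R^n$, weights $a\in\R^m$ and signs $s\in\{\pm1\}^m$, put $f_{s,a}=\sum_l s_la_lu_l$.

\begin{definition}[\specone\ and \spectwo]
A \specone\ algorithm lets $(u_l)$ be the top $k$ eigenvectors of one matrix $A(y)$. A \spectwo\ algorithm lets $(u_l)$ be those of $A(y_1)$ followed by those of $A(y_2)$, where $y_1\neq y_2$. Either algorithm forms one candidate labeling for each sign vector $s$.
\begin{itemize}
\item[$\triangleright$] If $k=2$, it is given a weight vector $a$ and a threshold $T$. Vertex $v$ gets label $2$ if $f_{s,a}(v)>T$, and label $1$ otherwise.
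\item[$\triangleright$] If $k\ge3$, it is given weight vectors $a^{(1)},\dots,a^{(k)}$. Vertex $v$ gets a label $i$ that maximizes $f_{s,a^{(i)}}(v)$.
\end{itemize}
The output is a candidate $\sigma$ with the largest posterior probability $\PR(\sigma\mid G)$.
\end{definition}

The explicit algorithms in~\cite{DGMS} rank the candidates by the likelihood $\PR(G\mid\sigma)$ instead. All our results hold for both rules. The main theorem is as follows.

\begin{theorem}[Two matrices attain the threshold~\cite{DGMS}]\label{thm:main}
Suppose that $k=2$, or that $k\ge3$ and $P\diag(\rho)$ has $k$ distinct nonzero eigenvalues. There is a finite set $\cY$, with $|\cY|\le2$ when $k=2$, such that the following holds for all distinct $y_1,y_2\in(0,\infty)\setminus\cY$. For every $t>t_c$, the \spectwo\ algorithm with the explicit weights~\eqref{eq:choice}, and with $T=0$ when $k=2$, achieves exact recovery with probability $1-o(1)$.
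\end{theorem}

The bound on $|\cY|$ in~\cite{DGMS} is $3$. Our tools also apply to the companion result on a single matrix. To state it, let $D=\diag(\rho)$ and define the symmetric $k\times k$ matrix
\[
M(y)=D^{1/2}(P^+-yP^-)D^{1/2}.
\]

\begin{theorem}[One matrix usually does not; cf.~\cite{DGMS}]\label{thm:one}
Let $k=2$.
\begin{enumerate}
\item Suppose that $p_1,p_2,q$ are not distinct, and that $p_1+q\ne1$ if $p_1=p_2$. Then an explicit \specone\ algorithm with $T=0$ achieves exact recovery with probability $1-o(1)$ for every $t>t_c$.
\item Suppose that $p_1,p_2,q$ are distinct. There is $\delta_0=\delta_0(\rho,P)>0$ with the following property. If $t<t_c+\delta_0$ and $M(y)$ is invertible, then with probability $1-o(1)$ the \specone\ algorithm based on $A(y)$ fails for all weights $a$ and all thresholds $T$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:singular}
In Theorem~\ref{thm:one}(2), the matrix $M(y)$ is singular for at most one value of $y$. At that value only one eigenvector of $A(y)$ has an eigenvalue of order $\log n$. Our proof rules out thresholding that eigenvector, but it does not treat combinations with an eigenvector of the noise. The statement in~\cite{DGMS} does not exclude this value. Its proof, however, uses an eigenvector approximation that is established only for distinct nonzero eigenvalues. This issue does not affect Theorem~\ref{thm:main}.
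\end{remark}

\subsection{Proof Ideas}
The \emph{degree profile} of a vertex counts its present and absent pairs to each community. For $t>t_c$, the log-likelihood ratios classify every vertex with a margin, and they are linear in the degree profile. As in~\cite{DGMS}, the weights are chosen to reproduce these linear functions. Two things then need proof.

\medskip\noindent\textbf{Step 1: Eigenvector entries are linear in the degree profile.}
Let $Au=\lambda u$ with $|\lambda|$ of order $\log n$, and split $u$ into its community averages and an error. The averages contribute a linear function of the degree profile to $(Au)(v)$. So it suffices to show that the error is small on average over the neighbors of $v$.

The graph with $v$ deleted determines a set $B_v$ of $o(n)$ vertices. Outside $B_v$ the error is $o(n^{-1/2})$, apart from a vector of Euclidean norm at most $3|u(v)|$. Since $B_v$ does not depend on the pairs containing $v$, only $o(\log n)$ neighbors of $v$ lie in it. On those few neighbors we can afford the trivial bound $2\|u\|_\infty$ for the error.

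\medskip\noindent\textbf{Step 2: The correct candidate wins.}
The norm bound controls the number of edges between any two sets of vertices. Hence a labeling that competes with $\sigma_0$ differs from it, up to symmetry, on a set $S$ of only $o(n)$ vertices. Each vertex of $S$ costs order $\log n$ in log-likelihood. By the norm bound again, the pairs inside $S$ return only $O(\sqrt{\log n})$ per vertex. So $S$ is empty.

\subsection{Discussion}
Several ingredients come from earlier work. The algorithms, the design of the weights, the distinction between near and far labelings, and the tangency point $x^\star$ in Section~\ref{sec:other} are from~\cite{DGMS}. The proof of Lemma~\ref{lem:margin} is that of~\cite{GL}. Controlling the fluctuations of a likelihood by a spectral norm is familiar from semidefinite relaxations~\cite{HWX}.

Deleting a vertex to gain independence is the leave-one-out method of~\cite{ZB,AFWZ}. Zhang~\cite{Zhang} combines it with a projection onto community averages and a truncation of large eigenvector coordinates, to obtain sharp error rates in sparser graphs; see also Zhou~\cite{Zhou}. That a vertex has few neighbors in a small set chosen independently of its edges is the usual reason why clean-up stages work~\cite{ABH,GMZZ}.

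Our simplification is to apply this last fact to the eigenvalue equation. In~\cite{AFWZ}, the graph without $v$ supplies a \emph{vector}. That vector must be aligned with $u$ and bounded in $\ell_\infty$ before a weighted concentration inequality can be applied to it. Here the graph without $v$ supplies only a \emph{set}, and a binomial tail bound suffices.

\subsection{Notation}
Let $V_i=\sigma_0^{-1}(i)$ and $n_i=|V_i|$. By Chebyshev's inequality, $|n_i-\rho_in|\le n^{2/3}$ for all $i$ with probability $1-o(1)$. We condition on any $\sigma_0$ with this property. ``With high probability'' (w.h.p.) means with probability $1-o(1)$, uniformly in such $\sigma_0$, and $n$ is always large. Implied constants depend only on fixed parameters such as $\rho,P,t,y$. In particular, error terms are uniform over vertices, labelings and eigenvectors.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\one_S$ for the indicator vector of $S$, and $e_v$ for a standard basis vector. The Kullback--Leibler divergence between Bernoulli laws is $\KL(p,p')$. The set $N(v)$ of \emph{neighbors} of $v$ consists of the vertices whose pair with $v$ is present or absent.

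\subsection{Organization}
Section~\ref{sec:profiles} collects the probabilistic estimates. Section~\ref{sec:map} carries out Step~2, and Section~\ref{sec:entrywise} carries out Step~1. The two theorems are deduced in Section~\ref{sec:performance}. A reader interested only in Theorem~\ref{thm:main} can skip Sections~\ref{sec:other} and~\ref{sec:one} and both appendices.

\section{Geometry of Degree Profiles}\label{sec:profiles}

\begin{definition}[Degree profile]
Let $d_{\pm r}(v)=(A^\pm\one_{V_r})(v)$. The \emph{degree profile} of $v$ is the vector $d(v)\in\R^{2k}$ with these coordinates. Its rescaling is $x(v)=d(v)/(t\log n)$.
\end{definition}

\subsection{Two Standard Estimates}
The following bound goes back to Feige and Ofek~\cite{FO}. It is the only result beyond textbook facts that we use without proof.

\begin{theorem}[{\cite[Theorem 5.2]{LR}}]\label{thm:norm}
For every $c_0>0$ there is $C>0$ with the following property. Let $X$ be the adjacency matrix of a random graph on $[n]$ whose edges occur independently, each with probability at most $d/n$, where $d\ge c_0\log n$. Then $\|X-\E X\|\le C\sqrt d$ with probability at least $1-1/n$.
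\end{theorem}

Let $\bar A^\pm$ be the block matrix with entries $\alpha P^\pm_{\sigma_0(v)\sigma_0(v')}$, diagonal included. It differs from $\E A^\pm$ by at most $\alpha$ in norm. Hence w.h.p.
\begin{equation}\label{eq:norm}
\|A^\pm-\bar A^\pm\|=O(\sqrt{\log n}).
\end{equation}

\begin{lemma}\label{lem:count}
Let $m_n=\lceil4\log n/\log\log n\rceil$.
\begin{enumerate}
\item W.h.p., $|N(v)|=O(\log n)$ for all $v$. In particular $x(v)=O(1)$.
\item For each $v$, let $B_v$ be a set of at most $n/\sqrt{\log n}$ vertices, possibly random but independent of $N(v)$. W.h.p., $|N(v)\cap B_v|\le m_n$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed set $B$ and an integer $m\ge1$,
\[
\PR\big(|N(v)\cap B|\ge m\big)\le\binom{|B|}{m}\alpha^m\le\Big(\frac{e\alpha|B|}{m}\Big)^m .
\]
For $B=[n]$ and $m=\lceil(e^2t+2)\log n\rceil$ this is at most $n^{-2}$. For $|B|\le n/\sqrt{\log n}$ and $m=m_n$ it is at most $(\log n)^{-(1/2-o(1))m_n}=n^{-2+o(1)}$. Now take a union bound over $v$.
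\end{proof}

\subsection{Separation above the Threshold}
Let $h_i\in\R^{2k}$ have coordinates $\log P^\pm_{ri}$, so that $h_i-h_j=\log(\theta_i/\theta_j)$.

\begin{lemma}\label{lem:margin}
If $t>t_c$, there is $\varepsilon>0$ such that w.h.p.
\begin{equation}\label{eq:margin}
\langle h_i-h_j,x(v)\rangle\ge\varepsilon\qquad\text{for all } i\ne j\text{ and } v\in V_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in V_i$, and let $\xi$ attain the minimum in the definition of $\Delta_{ij}$. By independence and the inequality $1+z\le e^z$,
\[
\E\, e^{-\xi\langle h_i-h_j,d(v)\rangle}
=\prod_{r}\Big(1-\alpha+\alpha\sum_\pm(P^\pm_{ri})^{1-\xi}(P^\pm_{rj})^{\xi}\Big)^{|V_r\setminus\{v\}|}
\le n^{-t\Delta_{ij}+o(1)} .
\]
By Markov's inequality, \eqref{eq:margin} fails for this $v$ and $j$ with probability at most $n^{t\varepsilon-t/t_c+o(1)}$. This is $o(1/n)$ when $0<\varepsilon<1/t_c-1/t$, and a union bound finishes the proof.
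\end{proof}

\subsection{Other Directions Do Not Separate}\label{sec:other}
In this subsection $k=2$, $t_c<\infty$ and $w^\star=h_1-h_2$.

\begin{proposition}\label{prop:other}
Let $K\subset\R^4$ be a compact set of unit vectors that does not contain $w^\star/\|w^\star\|$. There are $\delta_0,\kappa>0$ such that, if $t<t_c+\delta_0$, the following holds w.h.p. For every $w\in K$ there are $v_1\in V_1$ and $v_2\in V_2$ with $\langle w,x(v_2)-x(v_1)\rangle\ge\kappa$.
\end{proposition}

For $x\in(0,\infty)^4$ let $I_i(x)=1-\|x\|_1+\langle x,\log(x/\theta_i)\rangle$ be the Poisson rate function. The next lemma is an application of Stirling's formula, given in Appendix~\ref{app:poisson}.

\begin{lemma}\label{lem:occur}
Fix $x\in(0,\infty)^4$ with $tI_i(x)<1$. W.h.p., some $v\in V_i$ has $x(v)=x+o(1)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:other}]
The function $\xi\mapsto\|\theta_1^{1-\xi}\theta_2^\xi\|_1$ is strictly convex and equals $1$ at $0$ and at $1$. So its minimizer $\xi$ lies in $(0,1)$. Put $x^\star=\theta_1^{1-\xi}\theta_2^\xi$. The vanishing of the derivative at $\xi$ says that $\langle w^\star,x^\star\rangle=0$. Since $\nabla I_i(x)=\log(x/\theta_i)$, we get
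\[
\nabla I_1(x^\star)=-\xi w^\star,\qquad \nabla I_2(x^\star)=(1-\xi)w^\star,\qquad
I_1(x^\star)=I_2(x^\star)=1-\|x^\star\|_1=1/t_c .
\]
For $w\in K$, the vector $g=w^\star/\|w^\star\|-w$ satisfies $\langle g,w^\star\rangle>0>\langle g,w\rangle$. So for small $\eta>0$ the points $x^{1}=x^\star+\eta g$ and $x^{2}=x^\star-\eta g$ satisfy
\[
I_1(x^{1})<1/t_c,\qquad I_2(x^{2})<1/t_c,\qquad\langle w,x^{2}-x^{1}\rangle>0 .
\]
The last inequality is an open condition on $w$. By compactness there are finitely many such pairs $(x^1,x^2)$ and a $\kappa>0$ such that every $w\in K$ has $\langle w,x^2-x^1\rangle\ge2\kappa$ for one of them. Choose $\delta_0>0$ so that $(t_c+\delta_0)I_i(x^i)<1$ for all these points, and apply Lemma~\ref{lem:occur} to each.
\end{proof}

\section{Achievability}\label{sec:map}
The next result shows that the algorithm succeeds as soon as $\sigma_0$ is one of its candidates.

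\begin{proposition}\label{prop:map}
Let $t>t_c$. W.h.p., every labeling $\sigma$ with $\PR(G\mid\sigma)\ge\PR(G\mid\sigma_0)$ or $\PR(\sigma\mid G)\ge\PR(\sigma_0\mid G)$ achieves exact recovery.
\end{proposition}

\begin{proof}
Assume \eqref{eq:norm} and \eqref{eq:margin}; the rest of the argument is deterministic. Up to a term that does not depend on $\sigma$, the log-likelihood and the log-prior are
\[
\ell(\sigma)=\frac12\sum_\pm\sum_{i,j}\big(\one_{\sigma^{-1}(i)}^TA^\pm\one_{\sigma^{-1}(j)}\big)\log P^\pm_{ij},
\qquad \psi(\sigma)=\sum_v\log\rho_{\sigma(v)} .
\]
Either hypothesis on $\sigma$ implies
\begin{equation}\label{eq:compete}
\ell(\sigma_0)-\ell(\sigma)\le\max\{0,\psi(\sigma)-\psi(\sigma_0)\}.
\end{equation}

\smallskip\noindent\emph{The labeling is almost correct.}
By \eqref{eq:norm}, replacing $A^\pm$ by $\bar A^\pm$ changes each value of $\ell$ by $O(n\sqrt{\log n})$. Hence
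\[
\ell(\sigma_0)-\ell(\sigma)=\frac\alpha2\sum_{v,v'}\KL\big(P_{\sigma_0(v)\sigma_0(v')},P_{\sigma(v)\sigma(v')}\big)+O(n\sqrt{\log n}).
\]
Call $(v,v')$ \emph{mismatched} if its term in this sum is nonzero. The nonzero terms are bounded below by a positive constant, and the right side of \eqref{eq:compete} is $O(n)$. So there are $O(n^2/\sqrt{\log n})$ mismatched pairs.

Let $\pi(i)$ be a most frequent value of $\sigma$ on $V_i$, and let $U_i\subset V_i$ be the set where this value is taken. Since $|U_i|\ge n_i/k$, not all pairs in $U_i\times U_j$ are mismatched. Thus $P_{\pi(i)\pi(j)}=P_{ij}$ for all $i,j$. The rows of $P$ are distinct, so $\pi$ is a permutation. Put $\tau=\pi^{-1}\circ\sigma$ and $S=\{v:\tau(v)\ne\sigma_0(v)\}$, and note that $\ell(\tau)=\ell(\sigma)$. For each $v\in S$ there is an $r$ with $P_{\tau(v)r}\ne P_{\sigma_0(v)r}$, and then every pair in $\{v\}\times U_r$ is mismatched. Therefore $|S|=O(n/\sqrt{\log n})$.

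\smallskip\noindent\emph{The labeling is correct.}
By \eqref{eq:norm}, the number of uncensored pairs inside $S$ is at most
\[
\one_S^T(A^++A^-)\one_S\le\alpha|S|^2+O(|S|\sqrt{\log n})=O(|S|\sqrt{\log n}).
\]
A pair with at most one endpoint in $S$ contributes the same amount to $\ell(\sigma_0)-\ell(\tau)$ as to $\sum_{v\in S}\langle h_{\sigma_0(v)}-h_{\tau(v)},d(v)\rangle$. An uncensored pair inside $S$ contributes $O(1)$ to each. So \eqref{eq:margin} gives
\begin{equation}\label{eq:loss}
\ell(\sigma_0)-\ell(\sigma)\ge|S|\big(\varepsilon t\log n-O(\sqrt{\log n})\big).
\end{equation}
Finally, $\rho_i<\rho_j$ implies $n_i<n_j$, so $\psi(\pi\circ\sigma_0)\le\psi(\sigma_0)$ by the rearrangement inequality. As $\sigma$ and $\pi\circ\sigma_0$ agree outside $S$, the right side of \eqref{eq:compete} is $O(|S|)$. With \eqref{eq:loss}, this forces $S=\varnothing$.
\end{proof}

\section{Entrywise Eigenvector Bounds}\label{sec:entrywise}
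Fix $y>0$, and write $A=A(y)$ and $\bar A=\bar A^+-y\bar A^-$. Let $Z$ be the $n\times k$ matrix with the orthonormal columns $\one_{V_r}/\sqrt{n_r}$. The projection $\Pi=ZZ^T$ replaces each entry of a vector by the average over its community. Put $\Pi^\perp=I-\Pi$. Note that $\Pi^\perp\bar A=0$ and that $\bar A$ has rank at most $k$.

\begin{theorem}\label{thm:entrywise}
Fix $c>0$. W.h.p., every unit eigenvector $u$ of $A$ whose eigenvalue $\lambda$ has $|\lambda|\ge c\log n$ satisfies
\[
\|u\|_\infty=O\Big(\frac1{\sqrt n}\Big)\qquad\text{and}\qquad
\Big\|u-\frac{A\Pi u}{\lambda}\Big\|_\infty=O\Big(\frac1{\sqrt n\,\log\log n}\Big).
\]
\end{theorem}

\begin{proof}
For each vertex $v$, let $A^{(v)}$ be $A$ with row and column $v$ set to zero. Let $Q_v$ be the orthogonal projection onto the span of the eigenvectors of $A^{(v)}$ whose eigenvalues have absolute value at least $\frac c2\log n$. Let $B_v$ consist of the $\lfloor n/\sqrt{\log n}\rfloor$ vertices that index the rows of $\Pi^\perp Q_v$ of largest norm, with ties broken by index. The set $B_v$ is a function of $A^{(v)}$, so it is independent of $N(v)$. We may therefore assume \eqref{eq:norm} and both conclusions of Lemma~\ref{lem:count}. The rest of the argument is deterministic.

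\smallskip\noindent\emph{The rows outside $B_v$ are short.}
Let $A_v=Ae_v$. Then $A-A^{(v)}=A_ve_v^T+e_vA_v^T$ and $\|A_v\|=O(\sqrt{\log n})$. So $\|A^{(v)}-\bar A\|=O(\sqrt{\log n})$, and $Q_v$ has rank at most $k$ by Weyl's inequality. If $\phi$ is a unit eigenvector of $A^{(v)}$ in the range of $Q_v$, with eigenvalue $\mu$, then
\[
\|\Pi^\perp\phi\|=|\mu|^{-1}\big\|\Pi^\perp(A^{(v)}-\bar A)\phi\big\|=O(1/\sqrt{\log n}).
\]
Hence the squared Frobenius norm of $\Pi^\perp Q_v$ is $O(1/\log n)$. A row outside $B_v$ accounts for at most a $1/|B_v|$ fraction of it. Since $\|u\|=1$, it follows that
\begin{equation}\label{eq:short}
|(\Pi^\perp Q_vu)(v')|=O\big(n^{-1/2}(\log n)^{-1/4}\big)\qquad\text{for all }v'\notin B_v .
\end{equation}

\smallskip\noindent\emph{The vector $u$ is close to $Q_vu$.}
Since $A_v^Tu=\lambda u(v)$, we have
\[
(\lambda I-A^{(v)})u=(A-A^{(v)})u=u(v)\,(A_v+\lambda e_v).
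\]
Apply $I-Q_v$, which commutes with $A^{(v)}$. On its range, the eigenvalues of $\lambda I-A^{(v)}$ have absolute value at least $|\lambda|/2$. Thus
\begin{equation}\label{eq:close}
\|u-Q_vu\|\le\frac{2(\|A_v\|+|\lambda|)}{|\lambda|}\,|u(v)|\le3\|u\|_\infty .
\end{equation}

\smallskip\noindent\emph{Summing over the neighbors of $v$.}
On $N(v)\cap B_v$ use the bound $\|\Pi^\perp u\|_\infty\le2\|u\|_\infty$. On $N(v)\setminus B_v$ write $\Pi^\perp u=\Pi^\perp Q_vu+\Pi^\perp(u-Q_vu)$. Bound the first term by \eqref{eq:short}, and the second by Cauchy--Schwarz and \eqref{eq:close}. This gives
\[
\sum_{v'\in N(v)}|(\Pi^\perp u)(v')|
\le 2m_n\|u\|_\infty+O\Big(\frac{(\log n)^{3/4}}{\sqrt n}\Big)+3\sqrt{|N(v)|}\,\|u\|_\infty
=O(m_n)\|u\|_\infty ,
\]
where the last step uses $\|u\|_\infty\ge n^{-1/2}$. As this holds for every $v$,
\begin{equation}\label{eq:key}
\|\lambda u-A\Pi u\|_\infty=\|A\Pi^\perp u\|_\infty=O(m_n)\|u\|_\infty .
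\end{equation}
Now $\|\Pi u\|_\infty\le\max_r n_r^{-1/2}$, so $\|A\Pi u\|_\infty=O(\log n/\sqrt n)$. Since $m_n=o(|\lambda|)$, equation \eqref{eq:key} gives $\|u\|_\infty=O(n^{-1/2})$. Substituting this back into \eqref{eq:key} gives the second claim.
\end{proof}

We now express this in terms of degree profiles. Let $\nu_1\ge\dots\ge\nu_{k'}$ be the nonzero eigenvalues of $M=M(y)$, and let $u_1,\dots,u_{k'}$ be the top $k'$ eigenvectors of $A$.

\begin{corollary}\label{cor:linear}
W.h.p., for each $l\le k'$ the vector $b_l=Z^Tu_l$ satisfies $Mb_l=\nu_lb_l+o(1)$, $\|b_l\|=1+o(1)$, and
\begin{equation}\label{eq:linear}
\sqrt n\,u_l(v)=\nu_l^{-1}\big\langle D^{-1/2}b_l,\;x_+(v)-yx_-(v)\big\rangle+o(1)\qquad\text{for all }v .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:norm} and $n_r/n\to\rho_r$, we have $\|A/(t\log n)-ZMZ^T\|=o(1)$. By Weyl's inequality the eigenvalue of $u_l$ is $\lambda_l=(\nu_l+o(1))t\log n$, and so $\|ZMb_l-\nu_lu_l\|=o(1)$. Applying $Z^T$ gives the first claim. It follows that $\|Zb_l-u_l\|=o(1)$, which gives the second. Finally,
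\[
(A\Pi u_l)(v)=\sum_r\frac{b_l(r)}{\sqrt{n_r}}\big(d_{+r}(v)-yd_{-r}(v)\big).
\]
Divide by $\lambda_l$, and use Theorem~\ref{thm:entrywise} and $x(v)=O(1)$ to obtain \eqref{eq:linear}.
\end{proof}

\section{Performance of Spectral Algorithms}\label{sec:performance}
Call $y$ \emph{regular} if $M(y)$ has $k$ distinct nonzero eigenvalues.

\begin{lemma}\label{lem:regular}
If $P\diag(\rho)$ has $k$ distinct nonzero eigenvalues, then all but finitely many $y>0$ are regular. If $k=2$ and $p_1,p_2,q$ are not all equal, then $M(y)$ is singular for at most one $y>0$, and all but at most two $y>0$ are regular.
\end{lemma}

\begin{proof}
Multiply $\det M(y)$ by the discriminant of the characteristic polynomial of $M(y)$. The result is a polynomial in $y$ whose zeros are the irregular values. In the first case it is nonzero at $y=0$, because $M(0)$ is similar to $PD$.

For $k=2$ put $z=y/(1+y)$, so that $M(y)=(1+y)D^{1/2}(P-zJ)D^{1/2}$. A repeated eigenvalue requires the off-diagonal entry to vanish, that is, $z=q$. A zero eigenvalue requires the vanishing of
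\begin{equation}\label{eq:det}
\det(P-zJ)=p_1p_2-q^2-z(p_1+p_2-2q).
\end{equation}
This affine function of $z$ is identically zero only if $p_1=p_2=q$.
\end{proof}

Let $y$ be regular, and let $\phi_1,\dots,\phi_k$ be orthonormal eigenvectors of $M(y)$ for $\nu_1>\dots>\nu_k$. For $\beta\in\R^k$ define the weights $c(y,\beta)\in\R^k$ by
\[
c_l(y,\beta)=\nu_l\,\langle\phi_l,D^{1/2}\beta\rangle .
\]
The eigenvalues are simple, so Corollary~\ref{cor:linear} gives $b_l=s_l\phi_l+o(1)$ for some signs $s_l$. Moreover $\sum_l\nu_l^{-1}c_l(y,\beta)D^{-1/2}\phi_l=\beta$. By \eqref{eq:linear}, w.h.p.\ there is thus one choice of signs for which
\begin{equation}\label{eq:mimic}
\sqrt n\sum_{l=1}^k s_l\,c_l(y,\beta)\,u_l(v)=\big\langle(\beta,-y\beta),x(v)\big\rangle+o(\|\beta\|)
\qquad\text{for all }v\text{ and }\beta .
\end{equation}

\subsection{Two Matrices}
Let $y_1\ne y_2$ be regular. Every $w\in\R^{2k}$ can be written as
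\[
w=(\beta_1,-y_1\beta_1)+(\beta_2,-y_2\beta_2),\qquad\text{where}\quad
\beta_1=\frac{y_2w_++w_-}{y_2-y_1},\quad\beta_2=\frac{y_1w_++w_-}{y_1-y_2}.
\]
Put $a(w)=\big(c(y_1,\beta_1),c(y_2,\beta_2)\big)\in\R^{2k}$. The weights in Theorem~\ref{thm:main} are
\begin{equation}\label{eq:choice}
a=a(h_2-h_1)\quad\text{if }k=2,\qquad\qquad a^{(i)}=a(h_i)\quad\text{if }k\ge3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t_c=\infty$ there is nothing to prove. Otherwise let $\cY$ be the set of irregular $y>0$, whose size is bounded by Lemma~\ref{lem:regular}. Add the estimates \eqref{eq:mimic} for $y_1$ and $y_2$. We find that w.h.p.\ there is $s\in\{\pm1\}^{2k}$ with
\[
\sqrt n\,f_{s,a(w)}(v)=\langle w,x(v)\rangle+o(\|w\|)\qquad\text{for all }v\text{ and }w .
\]
By Lemma~\ref{lem:margin}, the candidate for this $s$ is $\sigma_0$. The output therefore ranks at least as high as $\sigma_0$, and it achieves exact recovery by Proposition~\ref{prop:map}.
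\end{proof}

\begin{remark}
The weights in~\cite{DGMS} are computed from $n\times n$ block matrices. Up to signs and a common factor $t$, they converge to \eqref{eq:choice}. Since $\|u_l\|_\infty=O(n^{-1/2})$, changing the weights by $o(1)$ changes each score by $o(n^{-1/2})$. So the proof covers those weights as well.
\end{remark}

\subsection{One Matrix}\label{sec:one}
A single matrix produces only the directions $(\beta,-y\beta)$. What matters is whether $w^\star=h_1-h_2$ is one of them.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
(1) We may assume that $t_c<\infty$, so that $\{p_1,p_2,q\}=\{p,q\}$ with $p\ne q$. Take
\begin{equation}\label{eq:y}
y=\log\frac{1-q}{1-p}\Big/\log\frac pq>0 .
\end{equation}
Then $w^\star_-=-yw^\star_+$, and Appendix~\ref{app:eigen} checks that $y$ is regular. Use the weights $a=c(y,-w^\star_+)$. By \eqref{eq:mimic} and Lemma~\ref{lem:margin}, w.h.p.\ $\sigma_0$ is a candidate, and Proposition~\ref{prop:map} applies.

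(2) Let $K$ be the compact set of unit vectors $w\in\R^4$ for which $w_+$ and $w_-$ are linearly dependent. It does not depend on $y$. Put $\gamma(p)=(\log p,\log(1-p))$. The matrix with columns $w^\star_+,w^\star_-$ has rows $\gamma(p_1)-\gamma(q)$ and $\gamma(q)-\gamma(p_2)$. The curve $\gamma$ is the graph of the strictly concave function $z\mapsto\log(1-e^z)$, so three distinct points on it are not collinear. Hence $w^\star/\|w^\star\|\notin K$. Take $\delta_0$ and $\kappa$ from Proposition~\ref{prop:other}, and assume the conclusions of that proposition, of Lemma~\ref{lem:count}(1) and of Corollary~\ref{cor:linear}.

Let $f$ be any unit vector in the span of $u_1,\dots,u_{k'}$; here $k'=2$ when $M(y)$ is invertible. By \eqref{eq:linear} there is $w=(\beta,-y\beta)$ with $\sqrt nf(v)=\langle w,x(v)\rangle+o(1)$, uniformly in $v$ and $f$. Since $\sqrt n\|f\|_\infty\ge1$ and $x(v)=O(1)$, the norm of $w$ is bounded below by a positive constant. As $w/\|w\|\in K$, there are $v_1\in V_1$ and $v_2\in V_2$ with $f(v_1)<f(v_2)$. The same argument for $-f$ gives such a pair in the opposite order. So no threshold on a multiple of $f$ separates $V_1$ from $V_2$, and every candidate fails.
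\end{proof}

\appendix

\section{Proof of the Poisson Estimate}\label{app:poisson}

\begin{proof}[Proof of Lemma~\ref{lem:occur}]
Fix $B\subset V_i$ with $|B|=\lfloor n/\sqrt{\log n}\rfloor$. For $v\in B$, let $d'(v)$ be the degree profile computed without the pairs inside $B$. These vectors are independent. By Lemma~\ref{lem:count}(2), w.h.p.\ $d(v)=d'(v)+o(\log n)$ for all $v\in B$.

Put $m=\lfloor xt\log n\rfloor$ coordinatewise, and $N_r=|V_r\setminus B|=(\rho_r+o(1))n$. Then
\begin{align*}
\PR(d'(v)=m)
&=\prod_r\Bigg[\frac{N_r!\,(1-\alpha)^{N_r-m_{+r}-m_{-r}}}{(N_r-m_{+r}-m_{-r})!}\prod_\pm\frac{(\alpha P^\pm_{ri})^{m_{\pm r}}}{m_{\pm r}!}\Bigg]\\
&=n^{-t+o(1)}\prod_{r,\pm}\frac{(\rho_rP^\pm_{ri}\,t\log n)^{m_{\pm r}}}{m_{\pm r}!}
=n^{-tI_i(x)+o(1)},
\end{align*}
where the last step uses $\log j!=j\log(j/e)+O(\log j)$. So the probability that no $v\in B$ has $d'(v)=m$ is at most $\exp(-n^{1-tI_i(x)+o(1)})=o(1)$.
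\end{proof}

\section{Proof of an Eigenvalue Property}\label{app:eigen}
We check that the value $y$ in \eqref{eq:y} is regular under the hypotheses of Theorem~\ref{thm:one}(1). The series expansion below is the one used in~\cite{DGMS}. The number $z=y/(1+y)$ satisfies
\begin{equation}\label{eq:z}
z\log\frac pq+(1-z)\log\frac{1-p}{1-q}=0 .
\end{equation}
At $z=q$ the left side would equal $-\KL(q,p)\ne0$. So $z\ne q$, and the eigenvalues of $M(y)$ are distinct.

If $p_1=q$ or $p_2=q$, the determinant \eqref{eq:det} equals $(p-q)(q-z)\ne0$. If $p_1=p_2=p$, it equals $(p-q)(p+q-2z)$. Suppose that this vanishes, and put $\eta=|p-q|/2$. Then \eqref{eq:z} reads $g(z)=g(1-z)$, where
\[
g(\zeta)=\zeta\log\frac{\zeta+\eta}{\zeta-\eta}=2\eta\sum_{j\ge0}\frac{(\eta/\zeta)^{2j}}{2j+1}
\]
is strictly decreasing for $\zeta>\eta$. Hence $z=1/2$ and $p+q=1$, which was excluded. \qed

\end{document}
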